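\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\newcommand{\kk}{\Bbbk}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Self-dual Specht modules]{On the isomorphism problem for Specht modules in characteristic two}
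\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $2$, Specht modules with different labels can be isomorphic. Wildon reduced the problem of finding all such coincidences to the classification of the self-dual Specht modules, which he left open. We give this classification. A Specht module is self-dual if and only if its partition is self-conjugate, or is $2$-quotient separated with horizontal and vertical dominoes forming two partitions that satisfy Carter's condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic $p$, and let $\Sp(\lambda)$ be the Specht module of the symmetric group $\Sym_n$ over $\kk$ labelled by a partition $\lambda$ of $n$. For $p\neq2$, James showed that the Specht modules are pairwise non-isomorphic \cite[Corollary 13.17]{J1}. This fails for $p=2$, already for $n=2$. In this characteristic the dual of $\Sp(\lambda)$ is $\Sp(\lambda')$, where $\lambda'$ is the conjugate partition \cite[Theorem 8.15]{J1}. Wildon proved that $\Sp(\lambda)$ and $\Sp(\mu)$ have the same composition factors only if $\mu\in\{\lambda,\lambda'\}$. Thus, as he observed, to decide when two Specht modules are isomorphic one must classify the self-dual Specht modules in characteristic $2$. He left this open, remarking on its apparent difficulty \cite[\S1.1, Remark (3)]{W}.

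Several families of self-dual Specht modules are known. There are those with $\lambda=\lambda'$, and the simple ones, which were classified by James and Mathas \cite{JM2}. There are the hook Specht modules for odd $n$, whose decomposability was studied by Murphy \cite{Mur}. There are also the Specht modules that Donkin and Geranios decomposed into Young modules \cite{DG}. In this paper we find all of them. Let $\sigma_m=(m-1,\dots,2,1)$, and let $\alpha,\beta$ be partitions with at most $m$ parts in total. Write $\sigma_m[2\alpha|2\beta]$ for the partition obtained from $\sigma_m$ by adding $2\alpha_r$ nodes to row $r$ and $2\beta_r$ nodes to column $r$, for each $r$. These are the \emph{$2$-quotient separated} partitions of \cite{JM1,DF}. We prove in Theorem~\ref{main} that, for $p=2$,
\begin{quote}
\emph{$\Sp(\lambda)$ is self-dual if and only if $\lambda=\lambda'$, or $\lambda=\sigma_m[2\alpha|2\beta]$ where $\alpha,\beta$ are $2$-regular and $\Sp(\alpha),\Sp(\beta)$ are simple.}
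\end{quote}
The condition on $\alpha$ and $\beta$ is an explicit system of congruences. Together with the results of James and Wildon, this solves the isomorphism problem for the Specht modules of symmetric groups over every field.

Self-duality is preserved when all removable nodes of one residue are removed, an operation familiar from the study of simple Specht modules \cite{JM2,Fay}. However, the operation may produce a self-conjugate partition, and then all information is lost. We show that a partition that is neither separated nor self-conjugate has two reductions of this kind, which are not both self-conjugate. This leaves the separated partitions and those one step away from them. For these we remove the staircase $\sigma_m$ and study the resulting skew Specht module \cite{Mut} over a Khovanov--Lauda--Rouquier (KLR) algebra, where it factorises as an induction product. Truncation at a core is used in a similar way in \cite{E,EK,MNSS}. Our treatment of the factors is modelled on the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM}, and it uses the spectral parameters of Kang, Kashiwara and Kim \cite{KKK}.

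Section~\ref{sec.prel} collects background material. In Section~\ref{sec.pure} we prove a cancellation property for induction products and settle the separated case. Section~\ref{sec.near} gives three obstructions to self-duality for partitions that are close to being separated. In Section~\ref{sec.main} we show that these suffice.

\section{Preliminaries}\label{sec.prel}

By the Noether--Deuring theorem we may, and do, take $\kk=\mathbb F_2$.

\subsection{Combinatorics}

We identify a partition $\lambda$ with its Young diagram and write $\ell(\lambda)$ for its number of parts. The node $(r,c)$ has \emph{diagonal number} $c-r$ and \emph{residue} $c-r\in\mathbb Z/2$. A set of nodes with $\theta_t$ nodes of residue $t$ has \emph{content} $\theta=\theta_0\epsilon_0+\theta_1\epsilon_1$. We put $\delta=\epsilon_0+\epsilon_1$ and $(\epsilon_t,\epsilon_t)=2=-(\epsilon_0,\epsilon_1)$. The $2$-weight of a partition of content $\theta$ is
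\[
\wt(\theta)=\theta_0-(\theta_0-\theta_1)^2\geq0 .
\]
If $\lambda$ has $a$ addable and $k$ removable $t$-nodes, then removing the latter lowers the weight by $ak$.

The $2$-cores are the staircases $\sigma_m$ with $m\geq1$. The staircase $\sigma_m$ has $m$ addable nodes, all of residue $m-1$. For partitions $\mu,\nu$ with $\ell(\mu)+\ell(\nu)\leq m$, we obtain $\sigma_m[\mu|\nu]$ from $\sigma_m$ by adding $\mu_r$ nodes to row $r$ and $\nu_r$ nodes to column $r$, for each $r$. Its conjugate is $\sigma_m[\nu|\mu]$. We call the partitions $\sigma_m[2\alpha|2\beta]$ \emph{separated}. Such a partition has core $\sigma_m$ and weight $|\alpha|+|\beta|$, and it determines $\alpha$ and $\beta$. Counting $2$-quotients shows that for $w\leq m$ every partition with core $\sigma_m$ and weight $w$ is separated. The $2$-regular ones among them are those with $\beta=\varnothing$.

\begin{Definition}
Let $\alpha$ be a partition and put $d_r=\alpha_r-\alpha_{r+1}$. We say that $\alpha$ is \emph{Carter} if, for all $r\geq1$, the least power of $2$ exceeding $d_{r+1}$ divides $d_r+1$.
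\end{Definition}

If $\alpha$ is Carter, then $d_r$ is odd for all $r<\ell(\alpha)$, and so $\alpha$ is $2$-regular. For a $2$-regular partition $\alpha$, the module $\Sp(\alpha)$ is simple if and only if $\alpha$ is Carter \cite{J2,JM2}. It is immediate from the definition that, for $m>\ell(\alpha)$, the partition $\sigma_m[2\alpha|\varnothing]$ is Carter if and only if $\alpha$ is.

We say that a residue $t$ is \emph{mixed} for $\lambda$ if $\lambda$ has both addable and removable $t$-nodes. If $t$ is not mixed, we obtain $s_t\lambda$ by adding all addable $t$-nodes and removing all removable $t$-nodes. This operation is an involution. It commutes with conjugation and with taking cores, and it preserves the weight.

\begin{Lemma}\label{stop}
Suppose that $\lambda$ is not separated, and let $t$ be a residue. Then the sequence $\lambda,\ s_t\lambda,\ s_{t+1}s_t\lambda,\dots$ reaches a partition for which the next residue is mixed.
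\end{Lemma}
\begin{proof}
Let $\kappa=\sigma_m[2\alpha|2\beta]$. Its removable nodes have residue $m$, and $s_{m-1}\kappa=\sigma_{m+1}[2\alpha|2\beta]$. If $\ell(\alpha)+\ell(\beta)<m$, then $s_m\kappa=\sigma_{m-1}[2\alpha|2\beta]$, to be read as $\varnothing$ when $m=1$. If $\ell(\alpha)+\ell(\beta)=m$, then the node $(\ell(\alpha)+1,\ell(\beta)+1)$ is addable, and the residue $m$ is mixed. Hence the involutions $s_0,s_1$ preserve separatedness wherever they are defined. An infinite sequence would have constant weight and cores of unbounded size, so it would contain a separated partition.
\end{proof}

\subsection{KLR algebras}

Let $R_\theta$ be the KLR algebra of type $A^{(1)}_1$ and content $\theta$, with generators $1_{\mathbf u},y_r,\psi_r$ as in \cite{KMR,Mut}. Here $\mathbf u$ runs over the words of content $\theta$ in the two residues. All generators have even degree, and $\psi_r^21_{\mathbf u}=(y_r-y_{r+1})^21_{\mathbf u}$ if $u_r\neq u_{r+1}$. Unless otherwise stated, modules are graded and finite-dimensional, and $X\langle d\rangle$ denotes $X$ with its degrees raised by $d$. For $R_\theta$-modules, $\cong$ denotes a graded isomorphism and $\simeq$ an isomorphism that may ignore the gradings. We write $X^*$ for the dual of $X$ with respect to the anti-involution fixing the generators, and call $X$ \emph{self-dual} if $X\simeq X^*$. Simple modules are self-dual and absolutely simple.

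We call $\mathbf u$ a \emph{word of $X$} if $1_{\mathbf u}X\neq0$. The words of the induction product $X\circ Y$ are the shuffles of words of $X$ and $Y$. For an alternating word $\mathbf u$, let $L(\mathbf u)$ be the one-dimensional module in degree $0$ with word $\mathbf u$. Let $L(t^k)$ be the simple module $L(t)^{\circ k}$, graded symmetrically about $0$. By \cite[Theorem 2.2]{LV}, up to shifts we have
\begin{equation}\label{coind}
(X\circ Y)^*\cong Y^*\circ X^*,\qquad \Hom(Z,X\circ Y)\cong\Hom(\Res Z,Y\boxtimes X).
\end{equation}

Let $E_t$ be the restriction functor that deletes a final letter $t$. Its divided power $E_t^{(a)}X$ is the image in $E_t^aX$ of the longest product of $\psi$'s on the last $a$ strands, shifted so that $E_t^{(a)}$ commutes with duality. This functor is exact. By the Mackey theorem \cite{KL,LV}, the module $E_t^{(a)}(X\circ Y)$ has a natural filtration with factors
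\begin{equation}\label{mackey}
\bigl(E_t^{(b)}X\circ E_t^{(c)}Y\bigr)\langle-bc-b(\epsilon_t,\eta)\rangle\qquad(b+c=a),
\end{equation}
where $\eta$ is the content of $E_t^{(c)}Y$, and $b$ increases from bottom to top.

\subsection{Graded Specht modules}

The blocks of $\kk\Sym_n$ are the level one cyclotomic quotients $H_\theta$ of the algebras $R_\theta$ \cite{BK}, and $H_\theta\neq0$ precisely when $\theta$ is the content of a partition. Let $S^\lambda$ be the graded row Specht module of \cite{KMR}, a graded lift of the dual of $\Sp(\lambda)$. The sign automorphism is trivial in characteristic $2$, so the duality theorems of \cite{KMR} give $(S^\lambda)^*\cong S^{\lambda'}$ up to shift. Hence $\Sp(\lambda)$ is self-dual if and only if $S^\lambda\simeq S^{\lambda'}$, that is, if and only if $S^\lambda$ is self-dual.

If $\lambda$ is $2$-regular, then $S^\lambda$ has a simple socle $D^\lambda$, which occurs only once as a composition factor. These are all the simple modules of the algebras $H_\theta$. Reading the residues of $\lambda$ along successive antidiagonals gives the \emph{ladder word} of $\lambda$, which is a word of $D^\lambda$ \cite{KN}.

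Muth \cite{Mut} attached to a skew diagram $\xi$ a module $S^\xi$. Up to shift it depends only on the shape and residues of $\xi$, and it has a basis indexed by the standard $\xi$-tableaux, with the residue sequences as words.

\begin{Lemma}\label{skew}
\begin{enumerate}
\item The module $\Res_{\theta,\eta}S^\lambda$ has a graded filtration with factors $S^\kappa\boxtimes S^{\lambda/\kappa}$, one for each partition $\kappa\subseteq\lambda$ of content $\theta$. More dominant partitions $\kappa$ occur lower.
\item Cut $\xi$ between two rows into an upper part $\xi_1$ and a lower part $\xi_2$. Up to shift there is a surjection $S^{\xi_1}\circ S^{\xi_2}\to S^\xi$. It is bijective if $\xi_1$ and $\xi_2$ share no column.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is the restriction theorem of \cite{Mut}. For (ii), the defining relations of $S^\xi$ include those of $S^{\xi_1}$ and $S^{\xi_2}$, and the last assertion follows by counting tableaux.
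\end{proof}

\begin{Lemma}\label{reduce}
Suppose that $S^\lambda$ is self-dual.
\begin{enumerate}
\item If $\kappa$ is obtained from $\lambda$ by removing all removable $t$-nodes, then $S^\kappa$ is self-dual.
\item If $t$ is not mixed for $\lambda$, then $S^{s_t\lambda}$ is self-dual.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $k$ nodes are removed, then $E_t^{(k)}S^\lambda\simeq S^\kappa$ by Lemma~\ref{skew}, which gives (i). In (ii) we may assume that $\mu=s_t\lambda$ arises by adding $a$ nodes. Then $E_t^aS^\mu\simeq E_t^aS^{\mu'}$. The $t$-induction functor $F_t$ kills $S^\mu$ and $S^{\mu'}$. By the categorical $\mathfrak{sl}_2$-relation \cite[Theorem 5.27]{CR}, the functor $F_t^aE_t^a$ therefore sends each of these modules to the direct sum of $(a!)^2$ copies of itself. The Krull--Schmidt theorem gives $S^\mu\simeq S^{\mu'}$.
\end{proof}

\subsection{Removing a staircase}

Let $\sigma=\sigma_m$ have content $\rho$. Since $H_\rho$ is a matrix algebra, every $H_{\rho+\theta}$-module $X$ satisfies $\Res_{\rho,\theta}X=S^\sigma\boxtimes X^\flat$ for an $R_\theta$-module $X^\flat$. The functor $\flat$ is exact and commutes with duality. By Lemma~\ref{skew} we have $(S^\lambda)^\flat=S^{\lambda/\sigma}$, and the restrictions of $S^{\lambda/\sigma}$ inherit filtrations with factors $S^{\kappa/\sigma}\boxtimes S^{\lambda/\kappa}$.

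\begin{Lemma}\label{flat}
Let $e$ be the identity element of $R_\rho\otimes R_\theta$. Then $eH_{\rho+\theta}e$ is the image of $R_\rho\otimes R_\theta$.
\end{Lemma}
\begin{proof}
As a bimodule, $eR_{\rho+\theta}e$ is generated by the elements that interchange the two middle blocks of a word with blocks of contents $\rho-\eta,\eta,\eta,\theta-\eta$. If such an element survives in $H_{\rho+\theta}$, then both $\rho\pm\eta$ are contents of partitions. Now $\wt(\rho+\eta)+\wt(\rho-\eta)=-2(\eta_0-\eta_1)^2$, so $\eta_0=\eta_1$. Then $\wt(\rho-\eta)=-\eta_0$, and so $\eta=0$.
\end{proof}

Thus $\flat$ is an idempotent truncation. The simple modules that it does not kill go to pairwise non-isomorphic simple modules, and it is fully faithful on any block in which it kills no simple module.

For the rest of the paper $i$ denotes a residue and $j=i+1$. For $m\geq\ell(\mu)$ with $m-1\equiv i$, put
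\[
M(\mu)=S^{\sigma_m[\mu|\varnothing]/\sigma_m},\qquad M(\mu|\nu)=M(\mu)\circ M(\nu)^*.
\]
Row $r$ of the diagram of $M(\mu)$ has length $\mu_r$, reads $ijij\cdots$, and starts one column to the left of row $r-1$. Up to shift, $M(\mu)$ is independent of $m$. Interchanging the residues is an isomorphism of KLR algebras, so after relabelling we may also use $m$ of the other parity. By Lemma~\ref{skew} and \eqref{coind}, up to shifts we have
\[
M(\mu|\nu)\cong S^{\sigma_m[\mu|\nu]/\sigma_m},\qquad M(\mu|\nu)^*\cong M(\nu|\mu).
\]

\begin{Corollary}\label{socle}
The module $M(\mu)$ has a simple socle $D(\mu)$, which occurs only once as a composition factor and has the word $i^{\mu'_1}j^{\mu'_2}i^{\mu'_3}\cdots$. The modules $D(\mu)$ are pairwise non-isomorphic.
\end{Corollary}
\begin{proof}
The partition $\lambda=\sigma_m[\mu|\varnothing]$ is $2$-regular, and its ladder word is that of $\sigma_m$ followed by the given word. So $D(\mu)=(D^\lambda)^\flat$ is non-zero, and the assertions follow from Lemma~\ref{flat}.
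\end{proof}

\section{Pure modules}\label{sec.pure}

\subsection{General results}

Call a word \emph{admissible} if each of its prefixes contains at least as many letters $i$ as letters $j$. All words of $M(\mu|\nu)$ are admissible. An $R_{w\delta}$-module is \emph{semicuspidal} if all of its words are admissible. Up to shift, the number of simple semicuspidal $R_{w\delta}$-modules is the number of partitions of $w$ \cite[\S4]{EK}. By Corollary~\ref{socle}, they are the modules $D(2\alpha)$ with $|\alpha|=w$.

Put $\partial_a=E_i^{(a)}E_j^{(a)}$ and $\partial_{\mathbf a}=\partial_{a_1}\partial_{a_2}\cdots$ for a composition $\mathbf a$. These functors are exact, commute with duality and preserve semicuspidality.

\begin{Definition}
A semicuspidal $R_{w\delta}$-module $X$ is \emph{$d$-pure} if the vector space $\partial_{\mathbf a}X$ is concentrated in degree $d$ for every composition $\mathbf a$ of $w$. We say \emph{pure} for $0$-pure.
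\end{Definition}

Subquotients and extensions of $d$-pure modules are $d$-pure. Corollary~\ref{socle} gives $\partial_{\alpha'}D(2\alpha)\neq0$, so a non-zero module is $d$-pure for at most one $d$. In particular, every homomorphism between two $d$-pure modules has degree $0$.

We use the deformation of \cite[\S1.3]{KKK}. Let $z$ have degree $2$, and let $X_z$ be $\kk[z]\otimes X$ with the action twisted by $y_r\mapsto y_r+z$. This construction is exact and commutes with the functors $E_t^{(a)}$, and \eqref{mackey} applies to $X_z\circ Y$. The intertwiners of \cite{KKK} define a homomorphism
\begin{equation}\label{rmatrix}
X_z\circ Y\longrightarrow Y\circ X_z
\end{equation}
of even degree. It becomes an isomorphism when $z$ is inverted, because the square of each intertwiner involved acts as $1$ or as $z^2$ plus a nilpotent operator.

\begin{Lemma}\label{lattice}
Let $\mathbf X,\mathbf Y$ be graded $R_{w\delta}[z]$-modules that are free of finite rank over $\kk[z]$, and suppose that $\mathbf X/z\mathbf X$ and $\mathbf Y/z\mathbf Y$ are $d$-pure. Then every homomorphism $\phi:\mathbf X[z^{-1}]\to\mathbf Y[z^{-1}]$ of degree $0$ maps $\mathbf X$ into $\mathbf Y$.
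\end{Lemma}
\begin{proof}
Take $u\geq0$ minimal with $z^u\phi(\mathbf X)\subseteq\mathbf Y$. If $u>0$, then $z^u\phi$ reduces modulo $z$ to a non-zero homomorphism of degree $2u$ between $d$-pure modules, which is impossible.
\end{proof}

The next result is a counterpart of the identification of induction with the tensor product in \cite[Theorem 5]{KM}. We prove it directly, since the argument will be needed again.

\begin{Proposition}\label{leibniz}
Let $X$ and $Y$ be pure. Then $X\circ Y$ is pure, and
\[
X\circ Y\cong Y\circ X,\qquad \partial_a(X\circ Y)\cong\bigoplus_{b+c=a}\partial_bX\circ\partial_cY .
\]
\end{Proposition}
\begin{proof}
By admissibility, $E_i^{(b')}E_j^{(b)}$ kills $X$ and $Y$ if $b'>b$. So two applications of \eqref{mackey} give a filtration of $\partial_a(X\circ Y)$ with factors $\partial_bX\circ\partial_cY$, the two shifts being $bc$ and $-bc$. By induction on the size, $X\circ Y$ is pure.

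Rescale \eqref{rmatrix} by a power of $z$ so that it has degree $0$. Applying Lemma~\ref{lattice} to this map and to its inverse, and reducing modulo $z$, we get $X\circ Y\cong Y\circ X$.

Now let $\mathbf X=\partial_a(X_z\circ Y)$, which is filtered by the modules $(\partial_bX)_z\circ\partial_cY$. Each $y_r(y_r-z)$ is nilpotent on $\mathbf X$. Hence $\mathbf X[z^{-1}]$ is a direct sum of graded submodules, indexed by the number of $y_r$ with generalised eigenvalue $z$. This number is different on different factors of the filtration. By Lemma~\ref{lattice}, the projections onto the summands preserve $\mathbf X$. So the filtration splits over $\kk[z]$, and therefore also modulo $z$.
\end{proof}

The modules $L((ij)^a)$ are pure, and $M(2\alpha)$ is a quotient of a product of them, up to shift. We write $U(\alpha)$ for the pure shift of $M(2\alpha)$. The partitions between $\sigma_m$ and $\sigma_m[2\alpha|\varnothing]$ with core $\sigma_m$ are the $\sigma_m[2\kappa|\varnothing]$ with $\kappa\subseteq\alpha$. The remaining skew diagram has a standard tableau with residue sequence $i^aj^a$ exactly when $\alpha/\kappa$ is a vertical strip of size $a$, and then it has $(a!)^2$ of them. By Lemma~\ref{skew}, therefore,
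\begin{equation}\label{strip}
\begin{gathered}
\partial_aU(\alpha)\text{ is filtered by the modules }U(\kappa),\text{ each once,}\\
\text{for which $\alpha/\kappa$ is a vertical strip of size $a$.}
\end{gathered}
\end{equation}

\subsection{A cancellation property}

Let $\cG_w$ be the Grothendieck group of pure $R_{w\delta}$-modules with respect to \emph{direct sums}. Two pure modules have the same class only if they are isomorphic. By Proposition~\ref{leibniz}, $\cG=\bigoplus_w\cG_w$ is a commutative ring, on which duality acts as a ring involution. Fix a sufficiently large finite set of variables $x=(x_1,x_2,\dots)$. The same proposition shows that
\[
\Theta:\cG\to\cG[x],\qquad [X]\mapsto\sum_{\mathbf a}x^{\mathbf a}\,[\partial_{\mathbf a}X],
\]
is a ring homomorphism. Let $\Theta_u$ be its component in $\cG_u[x]$. On $\cG_w$, the values of $\Theta_u$ have degree $w-u$ in $x$, and $\Theta_w$ is the identity.

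We put $\chi=\Theta_0$. Thus $\chi(X)=\sum_{|\mathbf a|=w}x^{\mathbf a}\dim\partial_{\mathbf a}X$. This formula makes sense for every semicuspidal module, and it is additive on exact sequences. By \eqref{strip},
\[
\chi_\alpha\coloneqq\chi(U(\alpha))
\]
is the Schur polynomial $s_{\alpha'}$. Non-constant Schur functions are irreducible in the ring of symmetric functions \cite{Far,BRW}, and $\mathbb Q[x]$ is free over the symmetric polynomials. Hence, for $\alpha\neq\beta$ and $f\in\mathbb Q[x]$,
\begin{equation}\label{coprime}
\text{if $\chi_\alpha$ divides $f\chi_\beta$ and $\deg f<|\alpha|$, then $f=0$.}
\end{equation}

\begin{Lemma}\label{cancel}
Let $\alpha\neq\beta$, and let $A,B\in\cG$ be homogeneous with $A\,[U(\beta)]=B\,[U(\alpha)]$. If $A$ has degree at most $|\alpha|$ and $\chi(A)=0$, then $A=B=0$.
\end{Lemma}
\begin{proof}
Otherwise, take $u$ minimal such that $\Theta_u(A)$ and $\Theta_u(B)$ are not both zero. Then $\Theta_u(A)\chi_\beta=\Theta_u(B)\chi_\alpha$. If $u=0$, then $\Theta_u(A)=0$ by assumption. If $u>0$, then $\Theta_u(A)=0$ by \eqref{coprime}, applied to each coordinate with respect to a basis of $\cG_u$. In both cases $\Theta_u(B)=0$ as well, a contradiction.
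\end{proof}

\subsection{Separated partitions}

\begin{Proposition}\label{separated}
\begin{enumerate}
\item The module $U(\alpha)$ is self-dual if and only if $\alpha$ is Carter.
\item Let $\lambda=\sigma_m[2\alpha|2\beta]$ with $\alpha\neq\beta$. Then $S^\lambda$ is self-dual if and only if $\alpha$ and $\beta$ are Carter.
\end{enumerate}
\end{Proposition}
\begin{proof}
If $m>w$, then the $2$-regular partitions with core $\sigma_m$ and weight $w$ are of the form $\sigma_m[2\kappa|\varnothing]$. So $\flat$ kills no simple module of this block.

(i) By Corollary~\ref{socle}, $U(\alpha)$ is self-dual if and only if it is simple. For large $m$, this holds if and only if $S^{\sigma_m[2\alpha|\varnothing]}$ is simple, that is, if and only if $\alpha$ is Carter.

(ii) By Lemma~\ref{reduce}(ii) we may increase $m$, and so assume that $\flat$ is fully faithful. Then $S^\lambda$ is self-dual if and only if $U(\alpha)\circ U(\beta)^*$ is. In $\cG$ this says that
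\[
\bigl([U(\alpha)^*]-[U(\alpha)]\bigr)\,[U(\beta)]=\bigl([U(\beta)^*]-[U(\beta)]\bigr)\,[U(\alpha)].
\]
By Lemma~\ref{cancel}, this holds if and only if $U(\alpha)$ and $U(\beta)$ are both self-dual.
\end{proof}

\section{Adding nodes to a separated partition}\label{sec.near}

\subsection{Removing one domino}

Let $\mu,\nu$ be partitions with $k$ odd parts in total. Put $\alpha=\lfloor\mu/2\rfloor$ and $\beta=\lfloor\nu/2\rfloor$, taken part by part, and suppose that $w=|\alpha|+|\beta|\geq1$. For large $m$, the partition $\sigma_m[\mu|\nu]$ is the union of $T=\sigma_m[2\alpha|2\beta]$ and a set $P$ of $k$ addable $i$-nodes of $T$. We shift $M=M(\mu|\nu)$ so that
\[
E_i^{(k)}M\cong U(\alpha)\circ U(\beta)^*,
\]
and we consider the exact functors
\[
\sG_k=E_iE_jE_i^{(k)},\qquad \sN_k=E_i^{(k+1)}E_j .
\]
They select the words ending in $iji^k$ and $i^{k+1}j$ respectively. We also apply them to subquotients of
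\[
W=\Res_{(w-1)\delta,\,\delta+k\epsilon_i}M .
\]

The removable dominoes $C$ of $T$ correspond to the removable nodes of $\alpha$ (horizontal dominoes) and of $\beta$ (vertical dominoes). Let $Z_C$ be the pure module $U(\alpha^-)\circ U(\beta)^*$ or $U(\alpha)\circ U(\beta^-)^*$ respectively, where the superscript indicates removal of that node. Call $C$ \emph{free} if the corresponding part of $\mu$ or $\nu$ is even. A free domino shares no row or column with $P$. We then write $a_C$ for the number of nodes of $P$ to its north-east and $b_C$ for the number to its south-west, so that $a_C+b_C=k$.

\begin{Lemma}\label{domino}
The module $W$ has a filtration with one factor for each removable domino $C$, running from south-west at the bottom to north-east at the top. If $C$ is not free, then $\sN_k$ kills its factor. If $C$ is free, then its factor is a shift of
\[
Z_C\boxtimes\bigl(L(i^{a_C})\circ L(ij)\circ L(i^{b_C})\bigr),
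\]
and $\sN_k$ sends it to $Z_C\langle b_C-a_C\rangle$.
\end{Lemma}
\begin{proof}
Suppose that $\sigma_m\subseteq\kappa\subseteq\sigma_m[\mu|\nu]$ and that $\kappa/\sigma_m$ has content $(w-1)\delta$. Then $\kappa$ contains an even number of the nodes added to each row and column, so $\kappa=T\setminus C$ for some $C$. Lemma~\ref{skew} now gives the filtration and the form of its factors. If $C$ is not free, then $L(ij)$ is replaced by $L(iji)$, and no word ends in $j$.

Let $C$ be free, with $a=a_C$ and $b=b_C$. By \eqref{mackey}, the functors $\sG_k$ and $\sN_k$ send $L(i^a)\circ L(ij)\circ L(i^b)$ to one-dimensional spaces, in degrees $-ab$ and $2b-(ab+a+b)$ respectively. The difference is $b-a$. Since $\sG_kM=\partial_1E_i^{(k)}M$ is pure, the claim follows.
\end{proof}

\begin{Proposition}\label{first}
Suppose that $M(\mu|\nu)$ is self-dual, that $k\geq1$ and that $\alpha\neq\beta$. If $\alpha_1>\alpha_2$, then $\mu_1$ is odd.
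\end{Proposition}
\begin{proof}
Let $W^+$ be the submodule of $W$ generated by $W^0=\Res_{(w-1)\delta,\delta,k\epsilon_i}M$. We claim that
\begin{equation}\label{plus}
\chi(\sN_kW^+)=\sum_{C\text{ free},\ a_C=0}\chi(Z_C).
\end{equation}
By admissibility, the composition factors of $W^0$ have the form $X\boxtimes L(ij)\boxtimes L(i^k)$. Here $X$ is a composition factor of $\sG_kM$, and so it is pure. Hence $W^+$ is filtered by quotients of modules $X\boxtimes(L(ij)\circ L(i^k))$, and $\sN_kW^+$ is $k$-pure. By Lemma~\ref{domino}, only the free dominoes with $a_C=0$ can therefore contribute to it. Conversely, the factor of $W$ belonging to such a domino is generated by the image of the part of $W^0$ lying in that step of the filtration. So it contributes in full, and \eqref{plus} follows.

The left side of \eqref{plus} depends only on the ungraded module $M$. Applying the same formula to $M(\nu|\mu)\simeq M$, we obtain
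\[
\sum_{C\text{ free},\ a_C=0}\chi(Z_C)=\sum_{C\text{ free},\ b_C=0}\chi(Z_C).
\]
No domino occurs on both sides, since $k\geq1$. The difference of the two sides has the form $f\chi_\beta+g\chi_\alpha$, where $f$ is a signed sum of distinct polynomials $\chi_{\alpha^-}$, one for each horizontal domino that occurs. By \eqref{coprime} we have $f=0$, so no horizontal domino occurs. But if $\alpha_1>\alpha_2$ and $\mu_1$ is even, then the domino at the end of the first row is free and has $a_C=0$.
\end{proof}

Call a semicuspidal module $X$ \emph{layered} if it has a finite increasing filtration $(X_{\leq d})_{d\in\mathbb Z}$ in which each $X_{\leq d}/X_{\leq d-1}$ is $d$-pure. In this case we put
\[
\gr X=\bigoplus_d\,(X_{\leq d}/X_{\leq d-1})\langle-d\rangle,
\]
which is a pure module. By Lemma~\ref{domino}, $\sN_kM$ is layered, with layers in the range $-k\leq d\leq k$.

\begin{Lemma}\label{gr}
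If a layered module $X$ is self-dual, then so is $\gr X$.
\end{Lemma}
\begin{proof}
The dual of $X$ is layered, with $\gr(X^*)\cong(\gr X)^*$. By considering composition factors, we see that a homomorphism $X\to Y$ of degree $u$ between layered modules maps $X_{\leq d}$ into $Y_{\leq d+u}$. It therefore induces a map $\gr X\to\gr Y$. Summing over homogeneous components makes $\gr$ functorial for ungraded homomorphisms.
\end{proof}

\subsection{An exceptional family}\label{sec.exc}

One family will escape Proposition~\ref{first}. Throughout this subsection we assume the following.
\begin{equation}\label{hyp}
\begin{gathered}
\text{The partitions $\nu$ and $\beta=\lfloor\nu/2\rfloor$ both have length $q\geq1$,}\\
\text{$\nu_1$ is odd, and both $\beta$ and $\alpha=(\beta,1)$ are Carter.}
\end{gathered}
\end{equation}
We fix $s\geq0$ and put $M=M(\nu,2\,|\,\nu,1^s)$. Our aim is to show that $M$ is not self-dual. Since $\alpha$ is Carter, $\beta_q$ is even. Since $\beta$ is Carter, it follows by descending induction that $\beta_r-\beta_{r+1}\equiv3\pmod4$ for all $r<q$.

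\begin{Proposition}\label{second}
If $\nu$ has an even part, then $M$ is not self-dual.
\end{Proposition}
\begin{proof}
Let $M_1=M(\nu,2\,|\,\varnothing)$ and $M_2=M(\varnothing\,|\,\nu,1^s)$, normalised as above, and let $k_1,k_2$ be the corresponding numbers of odd parts. Then $k=k_1+k_2$ and $M=(M_1\circ M_2)\langle k_1k_2\rangle$. By admissibility, $E_i^{k_u+1}$ and $E_i^{k_u+2}E_j$ kill $M_u$. So \eqref{mackey} gives an exact sequence
\[
0\to(U(\alpha)\circ\sN_{k_2}M_2)\langle-k_1\rangle\to\sN_kM\to(\sN_{k_1}M_1\circ U(\beta)^*)\langle k_2\rangle\to0 .
\]
Put $d=k_2-k_1$. The layers of the submodule have indices at most $d$, and those of the quotient have indices at least $d$. Thus every layer of $\sN_kM$ is a layer of one of the two, except for layer $d$, which is an extension of their $d$th layers.

This extension splits. Indeed, replace $M_1$ by $(M_1)_z$. The exact sequence and the filtrations of its outer terms lift to modules that are free over $\kk[z]$, and hence so does the extension. The number of $y_r$ with generalised eigenvalue $z$ is $2|\alpha|$ on the submodule and $2|\alpha|-2$ on the quotient. As in Proposition~\ref{leibniz}, Lemma~\ref{lattice} provides a splitting.

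Put $A=\gr\sN_{k_1}M_1$ and $B=(\gr\sN_{k_2}M_2)^*$. The modules $U(\alpha)$ and $U(\beta)$ are self-dual, and we have shown that
\[
[\gr\sN_kM]=[A][U(\beta)]+[U(\alpha)][B^*].
\]
Suppose that $M$ is self-dual. Then Lemma~\ref{gr} gives
\[
([A]-[A^*])\,[U(\beta)]=([B]-[B^*])\,[U(\alpha)],
\]
and so $B$ is self-dual by Lemma~\ref{cancel}.

By Lemma~\ref{domino}, $B$ is filtered by the modules $U(\beta^{(r)})$ for the rows $r\leq q$ with $\nu_r$ even, where $\beta^{(r)}$ is obtained by removing a node from row $r$. Take the least such $r$, so that $r\geq2$, and put $c=\beta_r-2$. Apply $\partial_{\beta'_1}$, then $\partial_{\beta'_2}$, and so on up to $\partial_{\beta'_c}$. By \eqref{strip}, this removes the first $c$ columns of $\beta^{(r)}$. It kills $U(\beta^{(u)})$ for $u>r$, since the column that was shortened has index $\beta_u<c$. Thus $B$ is sent to $U(\kappa)$, where
\[
\kappa=(\beta_1-c,\dots,\beta_{r-1}-c,1),
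\]
and this module is self-dual. However, $\kappa_{r-1}-\kappa_r=\beta_{r-1}-\beta_r+1$ is even, so $\kappa$ is not Carter. This contradicts Proposition~\ref{separated}(i).
\end{proof}

For the remaining case we need a calculation in the symmetric group. The addable nodes of $\beta$ in rows $1,\dots,q$ have residue $q+1$, whereas the one in row $q+1$ has residue $q$. So $\Sp(\alpha)$ is a block component of $\Ind(\Sp(\beta)\boxtimes\Sp(1))$. Put $w=2|\beta|+1$ and consider the $\Sym_w$-module
\[
V=\Ind\bigl(\Sp(\beta)\boxtimes\Sp(1)\boxtimes\Sp(\beta)\bigr).
\]
Projecting onto this block component in the first two factors, or in the last two, defines idempotent endomorphisms $\pi_1,\pi_2$ of $V$.

\begin{Lemma}\label{angle}
We have $\ker\pi_1\cap\im\pi_2\neq0$.
\end{Lemma}
\begin{proof}
Suppose not. Interchanging the outer factors interchanges $\pi_1$ and $\pi_2$, so both $\pi_1:\im\pi_2\to\im\pi_1$ and $\pi_2:\im\pi_1\to\im\pi_2$ are bijective. The module and its two idempotents are defined over the $2$-adic integers, and we now work with these lifts. By Nakayama's lemma, all eigenvalues of $\pi_2\pi_1$ on $\im\pi_2$ are units.

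Extend scalars to $\mathbb Q_2$. Put $g=\beta_q$ and
\[
\tau=(\beta_1,\beta_1,\dots,\beta_{q-1},\beta_{q-1},g+2,g-1),\qquad \Omega=\Hom_{\Sym_w}(V,\Sp(\tau)).
\]
We need some Littlewood--Richardson coefficients. A constituent of $s_\kappa s_\beta$ dominates the union of the parts of $\kappa$ and $\beta$. Hence $c^\tau_{\beta+\square,\beta}=0$ unless the node is added in row $q$ or $q+1$, and $c^{\tau-\square}_{\beta,\beta}=0$ unless the node is removed from row $2q-1$ or $2q$. In these four cases we may delete the columns beyond column $g+2$, whose lengths add exactly, and then the first $q-1$ rows of each factor and the first $2q-2$ rows of the constituent. Pieri's rule now shows that each of the four coefficients is $1$. In particular, $\dim\Omega=2$ and each $\pi_u$ has rank one on $\Omega$.

Let $X_1$ and $X_2$ be the endomorphisms of $V$ induced by the sum of the transpositions of the middle letter with the letters of the first factor and of the last factor respectively. The eigenvalues of Jucys--Murphy elements are diagonal numbers. So, on $\Omega$,
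\[
X_u=(g+1-q)(1-\pi_u)-q\pi_u=(g+1-q)-(g+1)\pi_u .
\]
The sum $X_1+X_2$ is induced by the sum of all transpositions moving the middle letter. Its eigenvalues on $\Omega$ are the diagonal numbers $g+3-2q$ and $g-1-2q$ of the two nodes of $\tau$ found above. Therefore $\pi_1+\pi_2$ has eigenvalues $1\pm2/(g+1)$. Taking the trace of its square gives
\[
\tr_\Omega(\pi_1\pi_2)=\frac4{(g+1)^2}.
\]
As the idempotents have rank one on $\Omega$, this is an eigenvalue of $\pi_2\pi_1$ on $\im\pi_2$. It is not a unit, because $g$ is even.
\end{proof}

\begin{Proposition}\label{third}
If all parts of $\nu$ are odd, then $M$ is not self-dual.
\end{Proposition}
\begin{proof}
Put $K=M(\nu)$ and $K_1=M(\nu,2)$. We ignore gradings in this proof. The partition $\sigma_q[\nu|\varnothing]=\sigma_{q+1}[2\beta|\varnothing]$ is Carter, so $K$ is simple by Lemma~\ref{flat}. Hence
\[
M\simeq K_1\circ L(i^s)\circ K,\qquad M^*\simeq K\circ L(i^s)\circ K_1^*.
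\]
For a module $X$, let $h(X)$ be the greatest number of consecutive letters $i$ in a word of $X$. Clearly $h(X\circ Y)\leq h(X)+h(Y)$. We shall distinguish $M$ from $M^*$ by the values of $h$ on their submodules.

\smallskip
\emph{Step 1: every non-zero submodule $X$ of $M$ has $h(X)\geq2q+s+1$.}
By \eqref{coind} there is a non-zero map $\Res X\to K\boxtimes L(i^s)\boxtimes K_1$. Its image contains the socle $K\boxtimes L(i^s)\boxtimes D(\nu,2)$. Now $K$ has a word ending in $i^q$, and $D(\nu,2)$ has a word beginning with $i^{q+1}$ by Corollary~\ref{socle}. The claim follows.

It remains to find a non-zero submodule of $M^*$ on which $h$ is at most $2q+s$. Lemma~\ref{skew}(ii) gives a surjection $K\circ L(ij)\to K_1$, with kernel $J$, say. Dualising it, we obtain an embedding
\[
M^*\subseteq Z\coloneqq K\circ L(i^s)\circ L(ij)\circ K .
\]
We shall find $Y\subseteq Z$ with $h(Y)\leq2q+s$ and $Y\cap M^*\neq0$. Note that $h(K)\leq q$, since the diagram of $K$ has $q$ rows. Put $E=E_i^{(2q+s)}$ and $U=U(\beta)$, so that $EZ\simeq U\circ L(ij)\circ U$.

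\smallskip
\emph{Step 2: the case $s\geq1$.}
By \eqref{coind}, $L(iji)$ embeds in $L(i)\circ L(ij)$. Take
\[
Y=K\circ L(i^{s-1})\circ L(iji)\circ K\subseteq Z .
\]
Then $h(Y)\leq2q+s$. By \eqref{mackey}, $EY\simeq U\circ L(ij)\circ U$, so $EY=EZ$. Thus $E(Y\cap M^*)=EM^*\neq0$.

\smallskip
\emph{Step 3: the case $s=0$.}
The words of $J$ come from those shuffles of a standard tableau for $K$ with row $q+1$ that fail to be standard for $K_1$. In such a shuffle, both nodes of row $q+1$ precede the first node of row $q$. These two rows then form a single alternating word, and so $h(J)\leq q$. Take $Y=J\circ K$, so that $h(Y)\leq2q$.

Applying $E$ to any of $Z$, $Y$, $M^*$ leaves a single Mackey factor. In each case it is identified by the same crossing, which carries the last $q$ strands of the first factor $K$ to the right. So inside $EZ=U\circ L(ij)\circ U$ we have
\[
EY=J_0\circ U,\qquad EM^*=U\circ K_0,
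\]
where $J_0\subseteq U\circ L(ij)$ has quotient $U(\alpha)$, and $K_0\subseteq L(ij)\circ U$ is isomorphic to $U(\alpha)^*\simeq U(\alpha)$.

For an $R_{v\delta}$-module $X$, let $\Phi X$ be its $(ij)^v$-word space. The brick transpositions of \cite[\S4]{KMR} are elements of $R_{v\delta}$, the $r$th of which involves only the $r$th and $(r+1)$th pairs of strands. They act on $\Phi(L(ij)^{\circ v})$ as the Coxeter generators of $\Sym_v$, and make it the regular module on the standard generator; see also \cite{KM}. Thus $\Phi$ is an exact functor from subquotients of $L(ij)^{\circ v}$ to $\kk\Sym_v$-modules. For quotients $X,X'$ of powers of $L(ij)$, the module $\Phi(X\circ X')$ is generated by $\Phi X\boxtimes\Phi X'$, and by dimensions it is induced from it.

The polynomials $\chi_\kappa$ are linearly independent, and there are as many of them as there are simple pure modules. So $\chi$ determines the composition factors of a pure module. The Jacobi--Trudi formula then expresses the composition factors of $U(\kappa)$ as the determinant of the modules $L((ij)^{\kappa_r-r+c})$. Applying $\Phi$, we see that $\Phi U(\kappa)$ has the same composition factors as $\Sp(\kappa)$. Hence $\Phi U(\kappa)$ is isomorphic to $\Sp(\kappa)$ when $\kappa$ is Carter.

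It follows that $\Phi EZ=V$. Moreover, $\Phi K_0$ is the block component $\Sp(\alpha)$ of $\Phi(L(ij)\circ U)$, and $\Phi J_0$ is the complementary block component of $\Phi(U\circ L(ij))$. Therefore $\Phi EY\supseteq\ker\pi_1$ and $\Phi EM^*\supseteq\im\pi_2$. By Lemma~\ref{angle}, $Y\cap M^*\neq0$.
\end{proof}

\section{Self-dual Specht modules}\label{sec.main}

Let $\lambda$ be a partition that is not separated. Applying Lemma~\ref{stop} to both residues, we find a residue $i$ and a sequence
\begin{equation}\label{chain}
\lambda^{(1)},\dots,\lambda^{(d)},\qquad \lambda^{(u+1)}=s_{i+u}\lambda^{(u)},
\end{equation}
with $d\geq1$ and containing $\lambda$, such that $i$ is mixed for $\lambda^{(1)}$ and $i+d$ is mixed for $\lambda^{(d)}$. Let $T$ be obtained from $\lambda^{(1)}$ by removing all removable $i$-nodes, and let $\widetilde T$ be obtained from $\lambda^{(d)}$ by removing all removable $(i+d)$-nodes. Both have smaller weight than $\lambda$. Reversing \eqref{chain} gives a sequence of the same kind with $T$ and $\widetilde T$ interchanged. Conjugating it gives such a sequence for $\lambda'$.

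For a partition $\kappa$, put $\mathcal B(\kappa)=\{\kappa_r-r\mid r\geq1\}$. Removing a node with diagonal number $c$ replaces $c$ by $c-1$ in this set. For $x\in\mathbb Z$, let $a_x$ and $b_x$ in $\{0,1\}$ record whether $2x+i-1$ and $2x+i$, respectively, lie in $\mathcal B(\lambda^{(1)})$. Define $a'_x,b'_x$ in the same way for the conjugate of $\lambda^{(1)}$. Each step of \eqref{chain} moves the entries $b_x$ up by one place and the entries $a_x$ down by one place. Consequently,
\begin{equation}\label{moved}
\begin{gathered}
\text{$b_x$ and $a_{x+d}$ record whether $2x+i+d-1$ and $2x+i+d$,}\\
\text{respectively, lie in $\mathcal B(\lambda^{(d)})$.}
\end{gathered}
\end{equation}

\begin{Lemma}\label{two}
Suppose that $\lambda\neq\lambda'$ and that $\widetilde T$ is self-conjugate. Then:
\begin{enumerate}
\item $T$ is not self-conjugate.
\item In the first row in which $\lambda^{(1)}$ and its conjugate differ, the longer of the two rows ends in a $j$-node.
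\end{enumerate}
\end{Lemma}
\begin{proof}
The partition $T$ determines the sums $a_x+b_x$, and by \eqref{moved} the partition $\widetilde T$ determines the sums $b_x+a_{x+d}$. Hence
\[
b_x-b'_x=-(a_{x+d}-a'_{x+d})\qquad\text{for all }x.
\]
If $T$ were self-conjugate, we would also have $b_x-b'_x=-(a_x-a'_x)$. The finitely supported sequence $a_x-a'_x$ would then have period $d$ and so vanish, forcing $\lambda=\lambda'$. This proves (i). The displayed equation also shows that a discrepancy at $2x+i$ implies one at a larger integer. So the largest discrepancy is congruent to $j$, which proves (ii).
\end{proof}

\begin{Theorem}\label{main}
Over a field of characteristic $2$, the Specht module $\Sp(\lambda)$ is self-dual if and only if one of the following holds:
\begin{enumerate}
\item $\lambda=\lambda'$;
\item $\lambda=\sigma_m[2\alpha|2\beta]$, where $\alpha$ and $\beta$ are Carter and $\ell(\alpha)+\ell(\beta)\leq m$.
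\end{enumerate}
\end{Theorem}
\begin{proof}
By Proposition~\ref{separated}, it remains to show that there is no partition $\lambda$, neither separated nor self-conjugate, with $S^\lambda$ self-dual. Suppose that $\lambda$ is one of least weight, and form the sequence \eqref{chain}. By Lemma~\ref{reduce}, the Specht modules of all the $\lambda^{(u)}$, of $T$ and of $\widetilde T$ are self-dual. By minimality and Proposition~\ref{separated}, each of $T$ and $\widetilde T$ satisfies (i) or (ii).

By Lemma~\ref{two}(i), after reversing the sequence if necessary, we may assume that $T\neq T'$. We replace $\lambda$ by $\lambda^{(1)}$. Then $T=\sigma_m[2\alpha|2\beta]$ for distinct Carter partitions $\alpha,\beta$. Since $T$ is non-empty and has no removable $i$-node, we have $i\equiv m-1$. Put $l=\ell(\alpha)$ and $q=\ell(\beta)$. After conjugating, we may assume that $l\geq q$, and so $l\geq1$.

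Now $\lambda$ is obtained by adding at least one addable $i$-node to $T$. Thus it consists of $\sigma_m[\mu|\nu]$, where
\[
\ell(\mu)=l,\quad\ell(\nu)=q,\quad\lfloor\mu/2\rfloor=\alpha,\quad\lfloor\nu/2\rfloor=\beta,
\]
together with $s\geq0$ further addable nodes of $\sigma_m$. In particular,
\begin{equation}\label{rows}
\begin{aligned}
\lambda_r&=m-r+\mu_r\quad(r\leq l),&\qquad\lambda_{l+1}&\leq m-l,\\
\lambda'_r&=m-r+\nu_r\quad(r\leq q),&\qquad\lambda'_{q+1}&\leq m-q.
\end{aligned}
\end{equation}
By Lemma~\ref{skew}(ii), the self-dual module $S^{\lambda/\sigma_m}$ satisfies
\begin{equation}\label{product}
S^{\lambda/\sigma_m}\simeq M(\mu)\circ L(i^s)\circ M(\nu)^*\simeq M(\mu\,|\,\nu,1^s).
\end{equation}
Proposition~\ref{first} shows that $\mu_1$ is odd. Applied to the dual module, it shows that $\nu_1$ is odd if $q\geq1$.

\smallskip
\emph{Step 1: $\widetilde T$ is self-conjugate.}
The first row of $\lambda$ ends in an $i$-node, and $\lambda_1-\lambda_2\geq3$ by \eqref{rows}. So the largest element of $\mathcal B(\lambda)$ is of the form $2x+i$, with $b_{x-1}=0$ and $a_y=0$ for all $y\geq x-1$. By \eqref{moved}, the largest element of $\mathcal B(\lambda^{(d)})$ is $2x+i+d-1$, and the two integers below it are absent. Hence $\lambda^{(d)}$ and $\widetilde T$ have the same first row, and $\widetilde T_1-\widetilde T_2\geq2$.

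If $\widetilde T$ were not self-conjugate, it would have the form $\sigma_{\tilde m}[2\tilde\alpha|2\tilde\beta]$ for distinct Carter partitions $\tilde\alpha,\tilde\beta$. The last inequality forces $\tilde\alpha\neq\varnothing$. Arguing for $\lambda^{(d)}$ as we did for $\lambda$, Proposition~\ref{first} would then show that the first row of $\lambda^{(d)}$ is longer than that of $\widetilde T$. This is a contradiction.

\smallskip
\emph{Step 2: $d=1$.}
Consider the first row $r$ in which $\lambda$ and $\lambda'$ differ. Since $\alpha\neq\beta$, it follows from \eqref{rows} that either $r\leq q$, or else $r=q+1\leq l$ and $\lambda_r>\lambda'_r$. In both cases the longer row ends in a removable node. By Lemma~\ref{two}(ii) this is a $j$-node. Conjugation preserves residues, so $\lambda$ has a removable $j$-node. It also has an addable $j$-node, in its first row. Thus $j$ is mixed for $\lambda$, and $d=1$.

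\smallskip
\emph{Step 3: $\mu=(\nu,2)$.}
By Steps 1 and 2, the partitions $\lambda$ and $\lambda'$ contain the same $i$-nodes. Hence $\lceil\mu_r/2\rceil=\lceil\nu_r/2\rceil$ for $r\leq q$, and so $|\alpha_r-\beta_r|\leq1$. If $q\geq1$, then $\alpha_1=\beta_1$, since $\mu_1$ and $\nu_1$ are odd. Consecutive parts of a Carter partition have opposite parity, so $\alpha_r-\beta_r$ is even for all $r\leq q$. Therefore $\alpha_r=\beta_r$, and hence $\mu_r=\nu_r$, for $r\leq q$.

As $\alpha\neq\beta$, we have $l>q$. By \eqref{rows}, the $i$-node $(q+1,m-q+2)$ does not lie in $\lambda'$, so it does not lie in $\lambda$. Thus $\mu_{q+1}=2$ and $\alpha_{q+1}=1$. Since $\alpha$ has distinct parts, $l=q+1$, and the claim follows.

\smallskip
Finally, $q\geq1$ because $\mu_1$ is odd. So \eqref{hyp} holds, and \eqref{product} is the module $M$ of \S\ref{sec.exc}. It is not self-dual, by Propositions~\ref{second} and~\ref{third}. This contradiction completes the proof.
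\end{proof}

Combining Theorem~\ref{main} with Wildon's theorem on composition factors \cite{W}, we obtain the solution of the isomorphism problem.

\begin{Corollary}
Let $\lambda\neq\mu$. Over a field of characteristic $2$, the modules $\Sp(\lambda)$ and $\Sp(\mu)$ are isomorphic if and only if
\[
\lambda=\sigma_m[2\alpha|2\beta]\quad\text{and}\quad\mu=\sigma_m[2\beta|2\alpha]
\]
for distinct Carter partitions $\alpha,\beta$ and some $m\geq\ell(\alpha)+\ell(\beta)$.
\end{Corollary}

\begin{Example}
Up to conjugation, the partitions $\lambda\neq\lambda'$ of $9$ with $\Sp(\lambda)$ self-dual are $(9)$, $(8,1)$, $(7,1^2)$, $(6,3)$ and $(6,1^3)$. The decomposable module $\Sp(4,3,1^2)$ of Dodge and Fayers \cite{DF} is not among them: its partition is separated, but $\alpha=(1^2)$ is not Carter. Taking instead $m=3$, $\alpha=(2,1)$ and $\beta=(1)$, we find that $\Sp(6,3,1^2)$ is isomorphic to $\Sp(4,2^2,1^3)$.
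\end{Example}

\end{document}
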